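# Tannaka duality and the universality of fibre functors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a finitely presented linear monoidal category $\mathcal Q$ in characteristic zero, we construct a finitely generated tensor category $\mathcal C$ with the fusion rules of $SL_2\times\mathbb G_m$. It has a fibre functor to a semisimple multitensor category $\mathcal V$ precisely when $\mathcal Q$ has a strong monoidal functor to $\mathcal V$. The recognition problem of Tannaka duality is therefore universal once symmetry is dropped, and it is undecidable. For each recursively enumerable $S\subseteq\mathbb Z$ we obtain one abelian category, one tensor product and a line of associativity constraints $\Phi^\lambda$ such that the resulting tensor category comes from a Hopf algebra exactly when $\lambda\in S$. Admitting weak bialgebras, which are bimonoids in duoidal categories of bimodules, does not change the answer.

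**Contents**

1. Introduction
2. Equations in a monoidal category
3. Twisted associativity constraints
4. Fibre functors from solutions
5. Derivations of a fibre functor
6. Solutions from fibre functors
7. The recognition problem revisited

## 1. Introduction

This paper concerns the existence of the functor with which Tannaka duality begins. Booker and Street [4] identify bimonoid structures on a monoid in a duoidal category with monoidal structures on its modules for which the forgetful functor is strong monoidal. Over a field, a tensor category is the category of finite-dimensional comodules over a Hopf algebra precisely when it has a fibre functor to vector spaces [16]. Both results need the functor to be supplied. The *recognition problem* is to tell from the category whether there is one.

For symmetric tensor categories in characteristic zero, Deligne [5] proved that a symmetric fibre functor to super vector spaces exists exactly when the category has moderate growth. Without symmetry, particular classes have been treated. The fibre functors on $\operatorname{Rep}SL_2$ are given by bilinear forms (see [8], [1] and [11]), and Etingof and Gelaki [9] construct fibre functors from nilpotent solutions of the classical Yang–Baxter equation. There are also categories with no fibre functor, such as those of [12]. The recent paper [19] exhibits planar Delannoy categories with no monoidal functor to any multifusion category.

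We show that every finite system of equations between tensors occurs as the exact obstruction to a fibre functor. This is a universality theorem in the spirit of Vakil's "Murphy's law" [17]. It is well known that finite-dimensional solvability of operator equations is undecidable (see [15], for example). The difficulty is to impose such equations on a fibre functor while keeping the category abelian, with finite-dimensional homs and prescribed fusion rules. Adjoining the unknowns as morphisms would in general destroy these properties. We record them as extensions of objects, and enforce the equations through the associativity constraint.

Section 2 defines a system of equations, with a parameter $\lambda$, over a semisimple tensor category $\mathcal D$. In Section 3 we attach to the system a finitely generated tensor category $\mathcal C_\lambda\supseteq\mathcal D$. Only its associativity constraint
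$$\Phi^\lambda=\exp\Big(\sum_j x_j\otimes y_j\otimes(z_j+\lambda w_j)\Big)$$
depends on $\lambda$. In Section 4 a solution is used to remove this constraint by a twist. That method is Drinfeld's [7], in a nilpotent setting like that of [9].

The converse occupies Sections 5 and 6. Any fibre functor on $\mathcal C_\lambda$ has infinitely many pairs of derivations obeying Heisenberg relations. Some linear combination of these pairs vanishes on $\mathcal D$, and its effect on extensions solves the system. The outcome is Theorem 9: *a fibre functor on $\mathcal D$ extends to $\mathcal C_\lambda$ if and only if the system has a solution over it.*

Section 7 draws the consequences. Theorem 11 is the universality statement of the abstract. It yields a category of moderate growth which has a fibre functor to Deligne's symmetric category $\operatorname{Rep}O_t$ and none to vector spaces. Theorem 13 realizes any recursively enumerable set of integers as the set of $\lambda$ for which $\mathcal C_\lambda$ has a fibre functor. Corollary 14 realizes the solutions of any Diophantine equation, in integers at least $2$, as the dimensions of fibre functors.

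## 2. Equations in a monoidal category

Throughout, $k$ is an algebraically closed field of characteristic zero, and categories and functors are $k$-linear. As in [10], a *multitensor category* is a rigid abelian monoidal category with finite-dimensional homs and objects of finite length. It is a *tensor category* when the unit $I$ has $\operatorname{End}(I)=k$.

Such a category is *finitely generated* when all objects arise from a single one by direct sums, tensor products, duals and subquotients. It has *moderate growth* when, for each $M$, the length of $M^{\otimes n}$ is at most exponential in $n$.

**Definition 1.** A *target* is a non-zero semisimple multitensor category $\mathcal V$. A *$\mathcal V$-valued fibre functor* on a tensor category is an exact strong monoidal functor to $\mathcal V$.

A fibre functor is faithful, because the coevaluation of a non-zero object is a monomorphism. The algebra $\operatorname{End}_{\mathcal V}(I)$ is commutative and semisimple, so it is a product of copies of $k$.

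**Example.** The category $\mathrm{Vec}$ of finite-dimensional vector spaces is a target. So is the category $\mathrm{Bim}(R)$ of finite-dimensional bimodules over a non-zero separable algebra $R$. Weak bialgebras with base $R$ are the bimonoids in a duoidal category of $R\otimes R^{\mathrm{op}}$-bimodules [3]. Their finite-dimensional modules and comodules have exact strong monoidal forgetful functors to $\mathrm{Bim}(R)$; see [2].

Fix a semisimple tensor category $\mathcal D$ and an object $X$ such that every object of $\mathcal D$ is a summand of a direct sum of tensor powers of $X$. We take $\mathcal D$ and all targets to be strict.

Suppose given finitely many symbols $\gamma:V\to W$, called *unknowns*, whose domains and codomains are objects of $\mathcal D$. Let $\mathcal P$ be the strict linear monoidal category obtained by freely adjoining them to $\mathcal D$. It has the same objects as $\mathcal D$. Sending the unknowns to zero shows that $\mathcal D\to\mathcal P$ is faithful.

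For a fibre functor $F:\mathcal D\to\mathcal V$, we identify $FV\otimes FW$ with $F(V\otimes W)$ by the given constraints. Each choice of morphisms $G\gamma:FV\to FW$ extends $F$ uniquely to a strong monoidal functor $G:\mathcal P\to\mathcal V$ with the same constraints.

**Definition 2.** A *system* over $\mathcal D$ consists of finitely many unknowns and finitely many equations $e=\lambda d$. Here $e$ is a morphism of $\mathcal P$, and $d$ is a parallel morphism of $\mathcal D$, possibly zero. A *solution over $F$ at $\lambda\in k$* is an extension $G$ as above with $Ge=\lambda\,Fd$ for every equation.

Call a morphism of $\mathcal P$ *affine* when it is a sum of a morphism of $\mathcal D$ and morphisms $f'(1\otimes\gamma\otimes1)f$, with $\gamma$ an unknown and $f,f'$ in $\mathcal D$.

**Proposition 1.** *Each system can be replaced by one, solvable for the same $F$ and $\lambda$, whose equations all have the form $\alpha\beta=\lambda d$ with $\alpha$ and $\beta$ affine.*

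**Proof.** By the interchange law, every morphism of $\mathcal P$ is a sum of composites of affine morphisms. A composite with three or more factors is shortened by replacing two adjacent factors $\alpha_2\alpha_1$ with a new unknown $\gamma$ and adding the equation $\gamma-\alpha_2\alpha_1=0$. Eventually each left-hand side has the form $\sum_i\alpha_i\beta_i$. This is the composite of the affine column $(\beta_i)$ and the affine row $(\alpha_i)$. ∎

Until the end of Section 6 we fix a system of this form.

## 3. Twisted associativity constraints

Define a category $\mathcal A$ as follows. An object is an object $M$ of $\mathcal D$ equipped with operators
$$a_j,\,b_j\in\mathcal P(M,M),\qquad x_j,\,y_j,\,z_j,\,w_j\in\mathcal D(M,M)\qquad(j\in\mathbb Z),$$
all but finitely many of which are zero. We require the *central operators* $x_j,y_j,z_j,w_j$ to be nilpotent and to commute with all the operators. A morphism of $\mathcal A$ is a morphism **of $\mathcal D$** which commutes, in $\mathcal P$, with all the operators. Thus the central operators are natural endomorphisms of the identity functor of $\mathcal A$.

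Each operator $u$ acts on a tensor product by $u\otimes1+1\otimes u$. This makes $\mathcal A$ strict monoidal, and $\mathcal D$ is the full monoidal subcategory on which all operators vanish. For $\lambda\in k$, put $z_j^\lambda=z_j+\lambda w_j$ and
$$\Phi^\lambda_{L,M,N}=\exp\varphi:(L\otimes M)\otimes N\longrightarrow L\otimes(M\otimes N),\qquad \varphi=\sum_jx_j\otimes y_j\otimes z_j^\lambda. \tag{3.1}$$

**Proposition 2.** *With the associativity constraint $\Phi^\lambda$ and identity unit constraints, $\mathcal A$ is a tensor category $\mathcal A_\lambda$. The forgetful functor $\mathcal A\to\mathcal D$ is faithful and exact.*

**Proof.** A morphism of the semisimple category $\mathcal D$ is a direct sum of an isomorphism and a zero morphism. Its kernel and cokernel in $\mathcal D$ are therefore split, and remain its kernel and cokernel in $\mathcal P$. For a morphism of $\mathcal A$, they inherit the operators uniquely. Since the forgetful functor also reflects isomorphisms, $\mathcal A$ is abelian and the forgetful functor is exact. Homs are finite dimensional, objects have finite length, and $\operatorname{End}(I)=k$.

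The morphism $\Phi^\lambda$ is a natural isomorphism in $\mathcal A$, and it is the identity when any argument is $I$. Write superscripts for tensor positions. All central operators commute, so the pentagon follows by summing over $j$ and exponentiating the identity
$$(x^1+x^2)y^3z^4+x^1y^2(z^3+z^4)=x^1y^2z^3+x^1(y^2+y^3)z^4+x^2y^3z^4,$$
in which $x,y,z$ stand for $x_j,y_j,z_j^\lambda$.

Give the left dual $M^*$ the operators $-u^*$, with transposes taken in $\mathcal P$. Evaluation and coevaluation are then morphisms of $\mathcal A$. The two zigzag composites formed with $\Phi^\lambda$ are $\exp(-\sum_jx_jy_jz_j^\lambda)$ and its transpose. Composing the coevaluation with $\exp(\sum_jx_jy_jz_j^\lambda)\otimes1$ makes both of them identities. Right duals are treated in the same way. ∎

We now choose some objects of $\mathcal A$. Operators which are not mentioned are zero.

Let $N_j^x$ be $I\oplus I$ with $x_j$ acting as a nilpotent Jordan block. Define $N_j^y$ in the same way using $y_j$.

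For affine $\alpha,\beta:V\to W$, let $E_j(\alpha,\beta)$ be $V\oplus W$, where $a_j$ and $b_j$ have the single components $\alpha$ and $\beta$. There is an exact sequence
$$0\longrightarrow W\longrightarrow E_j(\alpha,\beta)\longrightarrow V\longrightarrow0. \tag{3.2}$$
Given also affine $\alpha',\beta':W\to T$ and morphisms $c,d:V\to T$ of $\mathcal D$, let $E_j(\alpha,\beta;\alpha',\beta';c,d)$ be $V\oplus W\oplus T$ with
$$a_j=\begin{pmatrix}0&0&0\\ \alpha&0&0\\0&\alpha'&0\end{pmatrix},\qquad b_j=\begin{pmatrix}0&0&0\\ \beta&0&0\\0&\beta'&0\end{pmatrix},$$
and with $z_j$ and $w_j$ having the single components $c$ and $d$. It has $E_j(\alpha',\beta')$ as a subobject and $E_j(\alpha,\beta)$ as a quotient. The only component of $[a_j,b_j]$ is $\alpha'\beta-\beta'\alpha:V\to T$.

**Definition 3.** The *test objects of index $j$* are $N_j^x$, $N_j^y$ and the following:

- **(T1)** $E_j(0,1;1,0;1,0)$, where $V=W=T=I$;
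- **(T2)** $E_j(s\gamma,t\gamma;s1_W,t1_W;0,0)$, for each unknown $\gamma:V\to W$ and each $(s,t)\in\{(1,0),(0,1),(1,1)\}$;
- **(T3)** $E_j(0,\beta;\alpha,0;0,d)$, for each equation $\alpha\beta=\lambda d$.

Let $\mathcal B$ be the smallest full subcategory of $\mathcal A$ which contains $\mathcal D$ and the test objects of all indices, and which is closed under direct sums, tensor products, left and right duals, and subquotients. It does not depend on $\lambda$. With $\Phi^\lambda$ it is a tensor category $\mathcal B_\lambda$.

Raising every index by one defines a strict monoidal automorphism $\sigma$ of $\mathcal B_\lambda$ which fixes $\mathcal D$. Form the crossed product
$$\mathcal C_\lambda=\bigoplus_{n\in\mathbb Z}\mathcal B_\lambda\,g^n,\qquad Mg^m\otimes Ng^n=(M\otimes\sigma^mN)\,g^{m+n}.$$
Its associativity constraint at $(Lg^l,Mg^m,Ng^n)$ is $\Phi^\lambda_{L,\sigma^lM,\sigma^{l+m}N}$.

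**Proposition 3.** *The tensor category $\mathcal C_\lambda$ is finitely generated, and its underlying category and tensor product are independent of $\lambda$. All composition factors of objects of $\mathcal B$ lie in $\mathcal D$, and the semisimple objects of $\mathcal C_\lambda$ form the tensor category $\mathcal D\boxtimes\operatorname{Rep}\mathbb G_m$. If $\mathcal D$ has moderate growth then so does $\mathcal C_\lambda$.*

**Proof.** The object $g=Ig$ is invertible and $g\otimes M\otimes g^{-1}=\sigma M$. So $X$, $g$ and the finitely many test objects of index $0$ generate. Independence of $\lambda$ holds by construction.

Each test object is filtered by objects of $\mathcal D$, and the operations defining $\mathcal B$ preserve this property. The simple objects of $\mathcal C_\lambda$ are therefore the $Vg^n$ with $V$ simple in $\mathcal D$, and $\Phi^\lambda$ is the identity on these. The length of any object is the length of its underlying object of $\mathcal D$, which gives the last statement. ∎

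## 4. Fibre functors from solutions

**Proposition 4.** *If the system has a solution over $F:\mathcal D\to\mathcal V$ at $\lambda$, then $F$ extends to a $\mathcal V$-valued fibre functor on $\mathcal C_\lambda$.*

**Proof.** Let $G$ be a solution. For $M$ in $\mathcal B$, write $FM$ for the value of $F$ at the underlying object. This is an exact functor of $M$. It has natural endomorphisms $A_j=Ga_j$ and $B_j=Gb_j$, which commute with the images of the central operators. We denote those images by their original letters. We claim that, on every $FM$,
$$[A_i,A_j]=0=[B_i,B_j],\qquad[A_i,B_j]=\delta_{ij}z_j^\lambda. \tag{4.1}$$

These relations hold on $\mathcal D$ and on the test objects. For (T3) they say exactly that $G$ is a solution. The difference $D$ between the two sides of any one relation is natural in $M$ and satisfies $D_{M\otimes N}=D_M\otimes1+1\otimes D_N$. Naturality at the evaluation gives $D_{M^*}=-(D_M)^*$, and similarly for right duals. So the vanishing of $D$ passes to sums, tensor products, duals and subquotients. This proves (4.1).

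Define a natural isomorphism
$$J_{M,N}=\exp\Big(\sum_jy_j\otimes B_j\Big)\exp\Big(\sum_jx_j\otimes A_j\Big):FM\otimes FN\longrightarrow F(M\otimes N).$$
The exponents are nilpotent, and $J_{M,N}$ is the identity when $M$ or $N$ is $I$.

On $FL\otimes FM\otimes FN$, abbreviate $\sum_jx_j^1A_j^3$ to $x^1A^3$, and so on. Write $J^{12}=J_{L,M}\otimes1$; this commutes with every exponential in the next display. We have
$$\begin{aligned}
J_{L\otimes M,N}\,(J_{L,M}\otimes1)&=J^{12}\,e^{y^1B^3}e^{y^2B^3}e^{x^1A^3}e^{x^2A^3},\\
J_{L,M\otimes N}\,(1\otimes J_{M,N})&=J^{12}\,e^{y^1B^3}e^{x^1A^3}e^{y^2B^3}e^{x^2A^3}.
\end{aligned}$$
By (4.1), the commutator $[x^1A^3,y^2B^3]$ is the image of the operator $\varphi$ of (3.1), which commutes with all these factors. So the second line is $F\Phi^\lambda$ times the first. Hence $(F,J)$ is strong monoidal on $\mathcal B_\lambda$, and it restricts to the given functor on $\mathcal D$.

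Finally, $F\sigma M=FM$ and $J_{\sigma M,\sigma N}=J_{M,N}$. We may therefore extend to $\mathcal C_\lambda$ by sending $Mg^m$ to $FM$ and using the constraint $J_{M,\sigma^mN}$ at $(Mg^m,Ng^n)$. ∎

## 5. Derivations of a fibre functor

Let $\omega:\mathcal B_\lambda\to\mathcal V$ be an arbitrary fibre functor, with constraints $J_{M,N}:\omega M\otimes\omega N\to\omega(M\otimes N)$. We identify $\omega I$ with $I$, and again keep the same letters for the images of the central operators.

Let $\mathcal B^0$ be the full subcategory of $\mathcal B$ on which all $x_j$ and $y_j$ vanish. It is closed under tensor products, and $\Phi^\lambda$ is the identity on it.

**Definition 4.** A *derivation* is a natural endomorphism $D$ of the restriction of $\omega$ to $\mathcal B^0$ such that
$$J_{M,N}^{-1}\,D_{M\otimes N}\,J_{M,N}=D_M\otimes1+1\otimes D_N.$$
An element $\kappa\in\operatorname{End}_{\mathcal V}(I)$ is *balanced* when $\kappa\otimes1=1\otimes\kappa$ on $\omega M$ for every $M$ in $\mathcal B$.

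A derivation which vanishes at $X$ vanishes on $\mathcal D$. Since $\mathcal V$ is semisimple, each $\omega M$ is a direct sum of objects $\omega V$ with $V$ in $\mathcal D$. It is therefore enough to check the balanced condition on $\mathcal D$. If $\kappa$ is balanced and $D$ is a derivation, then $\kappa D=\kappa\otimes D$ is a derivation.

**Proposition 5.** *There are derivations $A_i,B_j$ and elements $\kappa_{ij}\in\operatorname{End}_{\mathcal V}(I)$, for $i,j\in\mathbb Z$, such that*
$$[A_i,B_j]=\delta_{ij}z_j^\lambda+\kappa_{ij}\otimes1-1\otimes\kappa_{ij}. \tag{5.1}$$

**Proof.** Let $U,U'$ denote objects of $\mathcal B$ whose underlying objects are sums of copies of $I$ and whose only non-zero operators are among the $x_j,y_j$. Let $M,N$ be in $\mathcal B^0$. The evident isomorphism $s_{U,M}:U\otimes M\to M\otimes U$ between sums of copies of $M$ is a morphism of $\mathcal B$. Put
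$$c_{U,M}=J_{M,U}^{-1}\,\omega(s_{U,M})\,J_{U,M}.$$
This is natural in both variables, and $c_{I,M}$ is the identity.

On underlying objects we have
$$s_{U,M\otimes N}=(1\otimes s_{U,N})(s_{U,M}\otimes1),\qquad s_{U\otimes U',M}=(s_{U,M}\otimes1)(1\otimes s_{U',M}).$$
The constraint $\Phi^\lambda$ is the identity whenever its first or second argument is in $\mathcal B^0$. So, when these equations are transported to $\mathcal V$, the only constraint which contributes is $\Phi^\lambda_{U,U',M}$. Identifying $\omega M\otimes\omega N$ with $\omega(M\otimes N)$ and $\omega U\otimes\omega U'$ with $\omega(U\otimes U')$ by $J$, we obtain
$$(1\otimes c_{U,N})(c_{U,M}\otimes1)=c_{U,M\otimes N}, \tag{5.2}$$
$$(c_{U,M}\otimes1)(1\otimes c_{U',M})=c_{U\otimes U',M}\,\exp\Big(\sum_lx_l\otimes y_l\otimes z_l^\lambda\Big). \tag{5.3}$$

Take $U=N_i^x$. The image under $\omega$ of $0\to I\to U\to I\to0$ splits. So we can identify $\omega U$ with $k[\xi]/(\xi^2)\otimes I$, with $x_i$ acting as $\xi$. Both $\omega U\otimes\omega M$ and $\omega M\otimes\omega U$ then become $k[\xi]/(\xi^2)\otimes\omega M$.

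Naturality at $x_i:U\to U$ and at $U\to I$ shows that $c_{U,M}$ commutes with $\xi$ and is the identity modulo $\xi$. Thus
$$c_{U,M}=1+\xi A_i$$
for an endomorphism $A_i$ of $\omega M$, natural in $M$. By (5.2), $A_i$ is a derivation. In the same way, $U'=N_j^y$ gives $c_{U',M}=1+\eta B_j$, where $y_j$ acts as $\eta$ and $B_j$ is a derivation.

Now identify both $\omega U\otimes\omega U'$ and $\omega U'\otimes\omega U$ with $k[\xi,\eta]/(\xi^2,\eta^2)\otimes I$. Equation (5.3), applied in the two orders, gives
$$\begin{aligned}
c_{U\otimes U',M}&=(1+\xi A_i)(1+\eta B_j)(1-\delta_{ij}\,\xi\eta\,z_j^\lambda),\\
c_{U'\otimes U,M}&=(1+\eta B_j)(1+\xi A_i).
\end{aligned}$$

The interchange $U\otimes U'\to U'\otimes U$ is a morphism of $\mathcal B$. Its image $\psi$ commutes with $\xi$ and $\eta$. Using the quotients $U\to I$ and $U'\to I$, we see that $\psi$ is the identity modulo $\xi$ and also modulo $\eta$. Hence $\psi=1+\xi\eta\,\kappa_{ij}$ for some $\kappa_{ij}\in\operatorname{End}_{\mathcal V}(I)$. Naturality of $c$ gives
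$$(1\otimes\psi)\,c_{U\otimes U',M}=c_{U'\otimes U,M}\,(\psi\otimes1),$$
and the coefficient of $\xi\eta$ in this equation is (5.1). ∎

These derivations need not vanish on $\mathcal D$. The infinitely many indices were introduced to deal with this.

**Proposition 6.** *There are an index $j$ and derivations $A,B$ vanishing on $\mathcal D$ such that $[A,B]=z_j^\lambda$ at every object of $\mathcal B^0$ whose non-zero operators all have index $j$.*

**Proof.** The space $\operatorname{End}_{\mathcal V}(\omega X)^2$ is finite dimensional. So there is a non-zero, finitely supported family of scalars $s_i$ for which both
$$A=\sum_is_iA_i\qquad\text{and}\qquad B=\sum_is_iB_i$$
vanish at $X$, and hence on $\mathcal D$. Rescale the family so that $s_j=1$ for some $j$. With $\kappa=\sum_{i,l}s_is_l\kappa_{il}$, equation (5.1) gives
$$[A,B]=\sum_is_i^2z_i^\lambda+\kappa\otimes1-1\otimes\kappa.$$
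Evaluating on $\mathcal D$ shows that $\kappa$ is balanced. The last two terms therefore cancel everywhere, and the result follows. ∎

## 6. Solutions from fibre functors

Keep $\omega$ and the index $j$ of Proposition 6. Write $F$ for the restriction of $\omega$ to $\mathcal D$, and $E$ for $E_j$.

An *affine pair* $p=(\alpha,\beta):V\to W$ is a pair of parallel affine morphisms. Consider three operations on such pairs, each applied to both entries:

1. composition on either side with a morphism of $\mathcal D$;
2. direct sum;
3. tensoring on either side with an identity morphism.

Sums of pairs are obtained from the first two operations using diagonals and codiagonals. So every affine pair is obtained by these operations from the *basic pairs*
$$(1_I,0),\qquad(0,1_I),\qquad(\gamma,0),\qquad(0,\gamma),$$
where $\gamma$ runs over the unknowns.

**Proposition 7.** *For every affine pair $p:V\to W$, the object $E(p)$ is in $\mathcal B^0$. If $D$ is a derivation vanishing on $\mathcal D$, then $D_{E(p)}$ factors uniquely as*
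$$\omega E(p)\longrightarrow FV\xrightarrow{\ D(p)\ }FW\longrightarrow\omega E(p).$$
*For morphisms $f,f'$ of $\mathcal D$ we have*
$$D(f'pf)=Ff'\,D(p)\,Ff,\qquad D(p\oplus q)=D(p)\oplus D(q),\qquad D(1\otimes p\otimes1)=1\otimes D(p)\otimes1.$$

**Proof.** For a basic pair, $E(p)$ is a subobject or quotient of a test object (T1) or (T2). The object $E(pf)$ is the pullback of (3.2) along $f$, and $E(f'p)$ is its pushout along $f'$. Moreover,
$$E(p\oplus q)\cong E(p)\oplus E(q),\qquad E(1_L\otimes p\otimes1_{L'})\cong L\otimes E(p)\otimes L'.$$
This proves the first statement.

The factorization comes from exactness of $\omega$ on (3.2), since $D_V=0$ and $D_W=0$. The first two formulas follow from naturality of $D$ at the pullback, pushout and direct sum morphisms. The third follows from the derivation rule, since $D_L=0$ and $D_{L'}=0$. ∎

**Proposition 8.** *Let $A,B$ be derivations with the properties in Proposition 6. If $p:V\to W$ and $q:W\to T$ are affine pairs and $M=E(p;q;c,d)$ is in $\mathcal B$, then*
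$$A(q)B(p)-B(q)A(p)=Fc+\lambda\,Fd. \tag{6.1}$$

**Proof.** The endomorphism $B_M$ takes values in the subobject $\omega E(q)$, because $B_V=0$. By naturality at $M\to E(p)$, its composite with $\omega E(q)\to FW$ is the projection $\omega M\to FV$ followed by $B(p)$. On $\omega E(q)$, the derivation $A$ factors through $FW$ by means of $A(q)$. So $A_MB_M$ is the composite
$$\omega M\longrightarrow FV\xrightarrow{\ A(q)B(p)\ }FT\longrightarrow\omega M.$$
In the same way, $B_MA_M$ factors through $B(q)A(p)$, while $z_j^\lambda$ factors through $Fc+\lambda Fd$. Now use $[A,B]=z_j^\lambda$ and cancel the outer epimorphism and monomorphism. ∎

**Theorem 9.** *Let $\mathcal V$ be a target, let $F:\mathcal D\to\mathcal V$ be a fibre functor, and let $\lambda\in k$. The following conditions are equivalent:*

*(i) $F$ extends to a $\mathcal V$-valued fibre functor on $\mathcal C_\lambda$;*

*(ii) the system has a solution over $F$ at $\lambda$.*

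**Proof.** (ii) ⟹ (i) is Proposition 4.

(i) ⟹ (ii). Let $\omega$ be the restriction to $\mathcal B_\lambda$ of an extension of $F$, and take $j,A,B$ as in Proposition 6.

We first normalize $A$ and $B$. Define elements of the commutative algebra $\operatorname{End}_{\mathcal V}(I)$ by
$$\theta_{11}=A(1_I,0),\quad\theta_{12}=A(0,1_I),\quad\theta_{21}=B(1_I,0),\quad\theta_{22}=B(0,1_I).$$
For $V$ in $\mathcal D$, Proposition 7 gives $\theta_{11}\otimes1_{FV}=A(1_V,0)=1_{FV}\otimes\theta_{11}$. So $\theta_{11}$ is balanced, and the other three are balanced for the same reason. Equation (6.1) at (T1) reads
$$\theta_{11}\theta_{22}-\theta_{21}\theta_{12}=1.$$
Replace the pair $(A,B)$ by $(\theta_{22}A-\theta_{12}B,\ \theta_{11}B-\theta_{21}A)$. These are again derivations vanishing on $\mathcal D$, and they have the same commutator. They now satisfy
$$A(1_I,0)=1=B(0,1_I),\qquad A(0,1_I)=0=B(1_I,0).$$

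By Proposition 7, we have $A(s1_W,t1_W)=s$ and $B(s1_W,t1_W)=t$. Equation (6.1) at (T2) therefore reads
$$s\,B(s\gamma,t\gamma)=t\,A(s\gamma,t\gamma).$$
The three choices of $(s,t)$, together with additivity, give in turn
$$B(\gamma,0)=0,\qquad A(0,\gamma)=0,\qquad B(0,\gamma)=A(\gamma,0).$$

Let $G:\mathcal P\to\mathcal V$ be the extension of $F$ defined by $G\gamma=A(\gamma,0)$. The formulas
$$A(\alpha,\beta)=G\alpha,\qquad B(\alpha,\beta)=G\beta$$
hold for the basic pairs. By Proposition 7 they are preserved by the three operations, so they hold for all affine pairs. Equation (6.1) at (T3) is then $G\alpha\,G\beta=\lambda\,Fd$. Thus $G$ is a solution. ∎

## 7. The recognition problem revisited

Unless otherwise stated, we now take $\mathcal D=\operatorname{Rep}SL_2$, with $X$ the standard representation. By Proposition 3, every $\mathcal C_\lambda$ has moderate growth and the fusion rules of $SL_2\times\mathbb G_m$.

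We use the Temperley–Lieb presentation of $\mathcal D$; see [11]. It says that a strong monoidal functor $F:\mathcal D\to\mathcal V$ amounts to an object $Z=FX$ with a self-duality of loop value $-2$. That is, there are morphisms $I\to Z\otimes Z$ and $Z\otimes Z\to I$ which satisfy the two zigzag identities and whose composite is $-2$.

**Proposition 10.** *Every object $Y$ of a target $\mathcal V$ is a direct summand of $FX$ for some fibre functor $F:\mathcal D\to\mathcal V$. For $\mathcal V=\mathrm{Vec}$, the possible values of $\dim FX$ are the integers $n\ge2$.*

**Proof.** For $u\in\operatorname{End}_{\mathcal V}(I)$, the matrix $\left(\begin{smallmatrix}1&u\\0&1\end{smallmatrix}\right)$ and its inverse define a self-duality of $I\oplus I$ with loop value $2-u^2$. Since $\operatorname{End}_{\mathcal V}(I)$ is a product of copies of $k$, this value is arbitrary. Loop values add under direct sums. So, for any self-dual object $Z_0$, the object $Z_0\oplus I\oplus I$ has a self-duality of loop value $-2$.

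Semisimplicity gives $Y^{**}\cong Y$ (see Section 4.8 of [10]), so we may take $Z_0=Y\oplus Y^*$. In $\mathrm{Vec}$ we may take $Z_0=k^{n-2}$. Spaces of dimensions $0$ and $1$ admit only the loop values $0$ and $1$. ∎

A linear monoidal category is *finitely presented* when it is given by finitely many generating objects, finitely many generating morphisms between tensor products of these, and finitely many linear relations between morphisms. It need not be abelian or rigid, and its homs need not be finite dimensional.

**Theorem 11.** *For every finitely presented linear monoidal category $\mathcal Q$, there is a finitely generated tensor category $\mathcal C$ with the fusion rules of $SL_2\times\mathbb G_m$ such that, for every target $\mathcal V$, the following conditions are equivalent:*

*(i) $\mathcal C$ has a $\mathcal V$-valued fibre functor;*

*(ii) there is a strong monoidal functor $\mathcal Q\to\mathcal V$.*

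**Proof.** We write down a system which does not involve $\lambda$. For each generating object $Y_i$, take an unknown $\pi_i:X\to X$ with $\pi_i^2=\pi_i$. For a word $v$ in the $Y_i$, write $\pi_v$ for the corresponding tensor product of the $\pi_i$. For each generating morphism $v\to v'$, take an unknown $\gamma:X^{\otimes|v|}\to X^{\otimes|v'|}$ with $\pi_{v'}\gamma\pi_v=\gamma$. Impose the relations of $\mathcal Q$, reading the identity of $Y_i$ as $\pi_i$.

A solution over any $F$ gives a strong monoidal functor $\mathcal Q\to\mathcal V$ by splitting the idempotents $G\pi_i$. Conversely, suppose such a functor is given. By Proposition 10, the sum of the images of the $Y_i$ is a summand of some $FX$. Extending the images of the generating morphisms by zero gives a solution over this $F$. By Proposition 1 and Theorem 9, the category $\mathcal C=\mathcal C_0$ is as required. ∎

For $t\in k\setminus\mathbb Z$, Deligne's category $\operatorname{Rep}O_t$ is a semisimple symmetric tensor category (see [18] and [6]). It is the additive and idempotent completion of the Brauer category, which is finitely presented [13].

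**Corollary 12.** *For each $t\in k\setminus\mathbb Z$, there is a finitely generated tensor category of moderate growth which has a fibre functor to $\operatorname{Rep}O_t$, but has none to $\mathrm{Vec}$, to super vector spaces, or to any $\mathrm{Bim}(R)$.*

**Proof.** Apply Theorem 11 to the Brauer category, with generating object $Y$. Suppose there were a strong monoidal functor from it to $\mathrm{Bim}(R)$, taking $Y$ to $Z$. This would extend to the semisimple category $\operatorname{Rep}O_t$, where it is exact and so faithful. For all $n\geq1$ we would have
$$(2n-1)!!=\dim\operatorname{End}(Y^{\otimes n})\le(\dim_kZ)^{2n},$$
which is impossible. The case $R=k$ is $\mathrm{Vec}$. It also covers super vector spaces, since forgetting the grading is exact and strong monoidal. ∎

The Davis–Putnam–Robinson–Matiyasevich theorem [14] states that every recursively enumerable $S\subseteq\mathbb Z$ has the form
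$$S=\{v_1: v\in\mathbb Z^m,\ P(v)=0\}$$
for some polynomial $P$ with integer coefficients.

**Theorem 13.** *Let $S\subseteq\mathbb Z$ be recursively enumerable. There is a family $\mathcal C_\lambda$, for $\lambda\in k$, of finitely generated tensor categories with the fusion rules of $SL_2\times\mathbb G_m$, all with the same underlying category and tensor product, for which the following conditions are equivalent:*

*(i) $\lambda\in S$;*

*(ii) $\mathcal C_\lambda$ is monoidally equivalent to the category of finite-dimensional comodules over a Hopf algebra;*

*(iii) $\mathcal C_\lambda$ has a fibre functor to $\mathrm{Bim}(R)$ for some non-zero separable algebra $R$;*

*(iv) $\mathcal C_\lambda$ has a fibre functor to some target.*

*In particular, there is one such family for which no algorithm decides, from the integer $\lambda$, whether these conditions hold.*

**Proof.** Every integer is a difference of two non-zero integers. Substituting a difference of two new variables for each variable of $P$, we obtain a polynomial $Q$ with
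$$S=\{u_1-u_2: u\in(\mathbb Z\setminus\{0\})^r,\ Q(u)=0\}.$$

Take unknown endomorphisms $e_i,f_i,h_i,u_i$ of $X$ for $1\le i\le r$. Impose the equations saying that the $(e_i,f_i,h_i)$ are mutually commuting $\mathfrak{sl}_2$-triples and that each $u_i$ commutes with every unknown. Impose also
$$u_i^2=(h_i+1)^2+4f_ie_i,\qquad Q(u)=0,\qquad u_1-u_2=\lambda1_X.$$
Let $\mathcal C_\lambda$ be the family attached to this system. Recall that the Casimir element $(h+1)^2+4fe$ acts as $n^2$ on the irreducible $\mathfrak{sl}_2$-module of dimension $n$.

(i) ⟹ (ii). Choose non-zero integers $u_i$ with $Q(u)=0$ and $u_1-u_2=\lambda$. Take the tensor product of the irreducible modules of dimensions $|u_i|$, one for each triple, and let $Z$ be the sum of two copies of it. By Proposition 10 we have $Z=FX$ for some $F$. The system has a solution over $F$, with the unknowns $u_i$ acting as the chosen integers. Theorem 9 gives a fibre functor $\mathcal C_\lambda\to\mathrm{Vec}$, and Tannaka reconstruction [16] gives the Hopf algebra.

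(ii) ⟹ (iii) ⟹ (iv) are immediate.

(iv) ⟹ (i). By Theorem 9 there is a solution over some $F:\mathcal D\to\mathcal V$. The unknowns act by composition on the non-zero finite-dimensional space $\operatorname{End}_{\mathcal V}(FX)$. On a simple submodule, each $u_i$ acts as a scalar. Its square is an eigenvalue of the $i$th Casimir element, so it is a non-zero integer. The last two equations then show that $\lambda\in S$.

For the final statement, take $S$ to be recursively enumerable but not recursive. ∎

Theorem 9 also determines the dimensions which fibre functors can have.

**Corollary 14.** *For every $P\in\mathbb Z[n_1,\dots,n_r]$, there is a finitely generated tensor category $\mathcal C$ with the fusion rules of $SL_2^{\,r}\times\mathbb G_m$ and the following property. If $X_1,\dots,X_r$ are the standard representations of the factors $SL_2$, then the vectors $(\dim\omega X_1,\dots,\dim\omega X_r)$, for fibre functors $\omega:\mathcal C\to\mathrm{Vec}$, are exactly the zeros of $P$ in $\mathbb Z_{\ge2}^{\,r}$.*

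**Proof.** Take $\mathcal D=\operatorname{Rep}SL_2^{\,r}$ and $X=\bigoplus_iX_i$. By Proposition 10, the dimension vector of a fibre functor on $\mathcal D$ lies in $\mathbb Z_{\ge2}^{\,r}$. Every such vector occurs, as one sees by tensoring together fibre functors on the $r$ factors.

Write $P=P_+-P_-$, where $P_\pm$ have non-negative coefficients. Let $V_\pm$ be the object $P_\pm(X_1,\dots,X_r)$, formed using $\oplus$ and $\otimes$. Take two unknowns $V_+\to V_-$ and $V_-\to V_+$, with the equations making them mutually inverse. This system has a solution over $F:\mathcal D\to\mathrm{Vec}$ exactly when $\dim FV_+=\dim FV_-$, that is, when $P$ vanishes at the dimension vector of $F$. Now apply Theorem 9. ∎

**Example.** For $P=n_1^2-61n_2^2-1$, the category $\mathcal C$ comes from a Hopf algebra. The least dimension which a fibre functor can assign to $X_1$ is $1766319049$, although $X_1$ has the fusion rules of a two-dimensional representation.

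**Remark.** The unknowns are stored in non-split extensions, so the categories constructed here are not semisimple. They are not finite, and no braiding has been provided. The results make no assertion about the recognition problem within those three smaller classes.
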